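\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\1{\mathbf{1}}
\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}
\def\sP{{\mathsf P}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\tr{\operatorname{tr}}
\def\ran{\operatorname{ran}}
\def\CHSH{\mathrm{CHSH}}
\def\deq{\triangleq}
\def\eps{\varepsilon}
\def\ave#1{\langle #1 \rangle}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{\bf Small-Set Expansion and Parallel Repetition Rates\\ for XOR Games with Noisy Entanglement}
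\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players with perfect entanglement can win $n$ parallel copies of the CHSH game with probability $\cos^{2n}(\pi/8)$. Kundu and Lalonde asked whether any amount of noise lowers the base of this exponential, even when the players may jointly process an unlimited number of noisy pairs. This was known only for strong noise, with maximal correlation at most $0.36$. This paper answers the question for every finite-dimensional bipartite state and every XOR game with a quantum advantage. The base drops strictly below the quantum value, except when the players can read a common bit from the state and the state retains some coherence between the two values of that bit. In the exceptional case, which includes dephasing, the noise costs only a constant factor. For depolarized EPR pairs of visibility $v$, the drop is of order exactly $1-v$. The proof combines a dimension-free small-set expansion inequality with a direct product decoding argument. Applications include a linear separation between noisy and noiseless entanglement in two-way communication complexity at arbitrarily low noise.
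\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Cleve, Slofstra, Unger, and Upadhyay \cite{CSUU} says that entangled players gain nothing by treating many copies of an XOR game jointly. If $\omega^*$ denotes the quantum value, and $G^n$ is the game in which $n$ independent copies of $G$ must all be won, then
\[
\omega^*(G^n)=\omega^*(G)^n.
\]
Suppose now that the players cannot choose their state, and instead receive as many copies as they like of a fixed mixed state $\psi$. Let $\omega_\psi$ be the resulting value, and define the \emph{winning rate}
\[
R_\psi(G)\deq\lim_{n\to\infty}\omega_\psi(G^n)^{1/n}\le\omega^*(G).
\]
It is natural to expect the inequality to be strict when $\psi$ is noisy. However, the number of copies of $\psi$ is not limited in terms of $n$, and the rate ignores subexponential factors. The players may therefore attempt any local purification procedure, even one that succeeds only with probability $e^{-o(n)}$. Upper bounds for a single round do not exclude such strategies.

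Games with unlimited noisy entanglement have been studied from the standpoint of computability by Qin and Yao \cite{QinYao}, and a dichotomy for their complexity under unital noise was recently given by Dong et al.~\cite{Dong}. Parallel repetition in this model was taken up by Kundu and Lalonde \cite{KL}, whose work is the closest to ours. They considered EPR pairs subject to depolarizing, unital, erasure, and biased reset noise. For the first three models, they proved that $R_\psi(\CHSH)<\cos^2(\pi/8)$ if the maximal correlation is at most $0.36$. Depolarized pairs are separable up to visibility $1/3$, so this covers only a small part of the entangled range. They conjectured that the strict inequality holds at every noise level \cite[Sec.~1.4]{KL}. For unentangled players, Ambainis \cite{Ambainis}, building on \cite{BHHRRS,DS}, has identified the rate of CHSH as $(1+\sqrt5)/4$, and has shown that any quantum advantage in an XOR game persists at the level of rates.

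In this paper, we determine exactly which states lower the rate. Our main estimate is that, for every XOR game $G$ with classical value $\omega(G)$ and every $\eps>0$, there is a $\delta>0$ such that
\[
\omega_\psi(G^n)\le 4e^{-\delta\kappa n}\,\omega^*(G)^n+e^{\eps n}\,\omega(G)^n .
\]
Here $\kappa$ is a small-set expansion exponent for the tensor powers of $\psi$. We show that $\kappa$ can be taken positive whenever every bit on which the players can agree perfectly is classical, in the sense that measuring it does not disturb $\psi$. For all other states, we show that $\omega_\psi(G^n)$ is within a constant factor of $\omega^*(G)^n$. In particular, the conjecture of \cite{KL} is true for depolarizing, erasure, and reset noise of any strength. Among unital noise models, the only exception is partial dephasing. The proof does not use any result on classical parallel repetition.

The paper is arranged as follows. Section~\ref{sec:background} collects what we need about XOR games and bipartite states. Small-set expansion is established in Section~\ref{sec:sse}, and the bounds on winning rates in Section~\ref{sec:main}. Section~\ref{sec:applications} contains three applications, one of which is an explicit bound for CHSH, and Section~\ref{sec:summary} summarizes the results. A spectral gap lemma is proved in the Appendix.

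\subsection{Notation}

All Hilbert spaces are finite-dimensional, and logarithms are natural. A \emph{state} is a density operator $\Psi$ on $\cH_A\otimes\cH_B$. We always restrict the two spaces to the supports of the marginals $\Psi_A$ and $\Psi_B$, so that these are invertible. Compressing measurement operators to the supports does not change any probabilities. An \emph{effect} is an operator $0\le E\le I$. For operators $E$ on $\cH_A$ and $F$ on $\cH_B$, we write $p(E)\deq\tr(\Psi_AE)$ and $p(F)\deq\tr(\Psi_BF)$. The maximally entangled state of local dimension $d$ is $\Phi_d$.

For a tuple $x=(x_1,\ldots,x_n)$ and $S\subseteq[n]$, we write $x_S=(x_i)_{i\in S}$. For $a\in\{\pm1\}^n$, we write $\chi_S(a)\deq\prod_{i\in S}a_i$. The Hamming distance is $d_H$. A \emph{random set of density $\gamma$} contains each $i\in[n]$ independently with probability $\gamma$.

\section{Background on XOR games and bipartite states}
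\label{sec:background}

\subsection{XOR games}

An XOR game $G$ consists of a distribution $\pi$ on a finite set $\sX\times\sY$, with strictly positive marginals $\pi_X,\pi_Y$, and a function $s:\sX\times\sY\to\{\pm1\}$. Alice and Bob receive $(x,y)\sim\pi$, answer $a,b\in\{\pm1\}$, and win if $ab=s(x,y)$. In CHSH, $\pi$ is uniform on $\{0,1\}^2$ and $s(x,y)=(-1)^{xy}$. We say that $G$ has a \emph{quantum advantage} if $\omega(G)<\omega^*(G)$.

For any game $H$, we let $\omega_\psi(H)$ be the supremum of the winning probability over all $m$ and all local measurements on $\psi^{\otimes m}$. Shared randomness does not increase this value. The sequence $\omega_\psi(G^n)$ is supermultiplicative, so the limit defining $R_\psi(G)$ exists.

By Tsirelson's theorem \cite{Tsirelson}, $\omega^*(G)=(1+\beta)/2$, where $\beta>0$ is the maximum of $\sum_{x,y}\pi(x,y)s(x,y)\ave{u_x,v_y}$ over unit vectors $u_x,v_y$. Moreover, $\omega^*(G)$ is attained on $\Phi_d$ for some $d$. We will use the standard dual form of this program.

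\begin{proposition}\label{prop:dual}
There are strictly positive distributions $\lambda$ on $\sX$ and $\lambda'$ on $\sY$, such that the matrix with entries $\pi(x,y)s(x,y)/\sqrt{\lambda(x)\lambda'(y)}$ has operator norm at most $\beta$.
\end{proposition}

\begin{proof}
The semidefinite program for $\beta$ is strictly feasible, so its dual optimum is attained. This gives nonnegative numbers $\alpha_x,\alpha'_y$ with total sum $\beta$, such that
\[
\sum_{x,y}\pi(x,y)s(x,y)u_xv_y\le\sum_x\alpha_xu_x^2+\sum_y\alpha'_yv_y^2
\]
for all real $u,v$. They are all positive, because $\pi$ has no zero row or column. Normalize $\alpha$ and $\alpha'$ to obtain $\lambda$ and $\lambda'$. Replacing $(u,v)$ by $(cu,v/c)$ and optimizing over $c>0$ bounds the norm by $2(\sum_x\alpha_x\sum_y\alpha'_y)^{1/2}\le\beta$.
\end{proof}

\subsection{Correlation maps and common bits}

Given a state $\Psi$, we equip the Hermitian operators on $\cH_A$ with the real inner product
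\[
\ave{E,E'}\deq\tr\big(\Psi_A^{1/2}E\,\Psi_A^{1/2}E'\big),
\]
and do the same on $\cH_B$. The corresponding norms are denoted by $\|\cdot\|$. Then $\ave{I,E}=p(E)$, and
\begin{equation}\label{eq:inner}
\ave{E,E'}\ge0\ \text{ for }E,E'\ge0,\qquad\qquad\|E\|^2\le p(E^2).
\end{equation}
The last bound is the arithmetic-geometric mean inequality in an eigenbasis of $\Psi_A$. The roles of a channel and its backward channel are played by the maps
\[
\Lambda E\deq\Psi_B^{-1/2}\tr_A[\Psi(E\otimes I)]\,\Psi_B^{-1/2},\qquad
\Lambda^*F\deq\Psi_A^{-1/2}\tr_B[\Psi(I\otimes F)]\,\Psi_A^{-1/2}.
\]
Both are positive and unital, and
\begin{equation}\label{eq:adjoint}
\tr\Psi(E\otimes F)=\ave{\Lambda E,F}=\ave{E,\Lambda^*F}.
\end{equation}
For a tensor product of states, the inner products and the maps $\Lambda,\Lambda^*$ are the tensor products of those of the factors.

\begin{definition}\label{def:common}
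A \emph{common bit} of a state $\psi$ is a pair of projections $(P,Q)$ with $P\notin\{0,I\}$ and $(P\otimes I)\psi=(I\otimes Q)\psi$. We say that $\psi$ is \emph{decohered} if $P\otimes I$ commutes with $\psi$ for every common bit $(P,Q)$.
\end{definition}

A common bit is thus a pair of nontrivial binary measurements whose outcomes always agree (cf.~\cite{Beigi}). Every state without a common bit is decohered.

\begin{example}\label{ex:noise}
Suppose that, with positive probability, Bob's half of an EPR pair is replaced by a fixed state $\sigma$. This covers depolarizing, biased reset, and erasure noise. Let $v\ne0$ lie in the support of $\sigma$. A common bit would satisfy $Pu\otimes v=u\otimes Qv$ for all $u$, which forces $P$ to be a scalar. Hence these states have no common bit.

Unital qubit noise produces, up to local unitaries, a mixture of Bell states. A two-qubit state with a common bit has rank at most two. Up to local unitaries, the mixtures of at most two Bell states are the dephased pairs
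\begin{equation}\label{eq:dephased}
\Delta_r\deq\tfrac12\big(\ket{00}\bra{00}+\ket{11}\bra{11}\big)+\tfrac r2\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big),\qquad 0\le r\le1,
\end{equation}
and $\Delta_r$ is decohered only for $r=0$.\hfill$\diamond$
\end{example}

\section{Small-set expansion}
\label{sec:sse}

For a classical source without a common bit, hypercontractivity \cite{AG} shows that the two parties can seldom recognize the same rare event, regardless of the number of samples (see also \cite{BM}). We need the following quantum version of this property.

\begin{definition}
Let $\kappa\in(0,1]$. A state $\Psi$ is \emph{$\kappa$-expanding} if
\begin{equation}\label{eq:expanding}
\|\Lambda E\|^2\le p(E)^{1+\kappa}\qquad\text{and}\qquad\|\Lambda^*F\|^2\le p(F)^{1+\kappa}
\end{equation}
for all effects $E,F$. A state $\psi$ \emph{has exponent $\kappa$} if every tensor power $\psi^{\otimes m}$ is a convex combination of $\kappa$-expanding states.
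\end{definition}

For a $\kappa$-expanding state, Eqs.~\eqref{eq:inner} and \eqref{eq:adjoint} give $\tr\Psi(E\otimes F)\le p(E)^{(1+\kappa)/2}p(F)^{1/2}$, as well as the same bound with the two exponents interchanged. The geometric mean of these bounds is
\begin{equation}\label{eq:joint}
\tr\Psi(E\otimes F)\le\big(p(E)p(F)\big)^{1/2+\kappa/4}.
\end{equation}

\begin{example}[Depolarized pairs]\label{ex:dep}
Let $\Omega_v\deq v\Phi_2+(1-v)I/4$ with $0\le v<1$. For $\Omega_v^{\otimes m}$, the maps $\Lambda$ and $\Lambda^*$ are, up to a transpose, the $m$-fold depolarizing channel. This channel is a contraction from the normalized Schatten $(1+v^2)$-norm to the normalized Schatten $2$-norm \cite{MO,King}. Hence $\|\Lambda E\|^2\le p(E)^{2/(1+v^2)}$ for every effect $E$, and $\Omega_v$ has exponent $(1-v^2)/(1+v^2)\ge1-v$.\hfill$\diamond$
\end{example}

\begin{theorem}\label{thm:sse}
For any finite family of states without a common bit, there is a $\kappa>0$ such that every tensor product of members of the family, with repetitions allowed, is $\kappa$-expanding.
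\end{theorem}

\begin{remark}
Quantum hypercontractivity was applied to bipartite states by Delgosha and Beigi \cite{DB}, and tensor-stable bounds for product semigroups were obtained in \cite{TPK}. Inequalities of the form \eqref{eq:joint} are also the starting point of \cite{KL} for their three noise models. The proof below uses only Bonami's inequality on the classical cube.\hfill$\diamond$
\end{remark}

\begin{proof}
By symmetry, it is enough to prove the first inequality in \eqref{eq:expanding}. Let $\psi$ belong to the family. By Lemma~\ref{lm:gap} in the Appendix, $\Lambda^*\Lambda$ has an orthonormal eigenbasis $X_0=I,X_1,\ldots,X_D$, in which the eigenvalues of $X_1,\ldots,X_D$ lie in $[0,\tau]$ for some $\tau<1$. For small enough $\eps\in(0,1]$, the operators
\[
\sigma_z\deq\psi_A^{1/2}\Big(I+\eps\sum_{j=1}^Dz_jX_j\Big)\psi_A^{1/2},\qquad z\in\{\pm1\}^D,
\]
are positive. They have unit trace, since $\ave{I,X_j}=0$. We choose $\tau$ and $\eps$ to work for the whole family.

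Now let $E$ be an effect on Alice's side of a product of $m$ members, and put $u=p(E)$. Let $\hat E(j)$, $j=(j_1,\ldots,j_m)$, be the coefficients of $E$ in the product eigenbasis, and let $|j|$ be the number of nonzero entries of $j$. Then
\begin{equation}\label{eq:parseval}
\|\Lambda E\|^2\le\sum_j\tau^{|j|}\hat E(j)^2,\qquad\sum_j\hat E(j)^2=\|E\|^2\le u.
\end{equation}
Using in each factor its own operators $\sigma_z$, define a function on a Boolean cube by
\[
\varphi(z^1,\ldots,z^m)\deq\tr\big[(\sigma_{z^1}\otimes\cdots\otimes\sigma_{z^m})E\big]=\sum_j\eps^{|j|}\hat E(j)\prod_{i:\,j_i\ne0}z^i_{j_i}.
\]
It takes values in $[0,1]$ and has mean $u$. Bonami's inequality \cite{Bonami} states that $\sum_S3^{-|S|}\hat\varphi(S)^2\le(\E|\varphi|^{4/3})^{3/2}$. Therefore
\begin{equation}\label{eq:bonami}
\sum_j(\eps^2/3)^{|j|}\hat E(j)^2\le u^{3/2}.
\end{equation}
Pick $\theta\in(0,1]$ with $\tau\le(\eps^2/3)^\theta$. H\"older's inequality, together with \eqref{eq:parseval} and \eqref{eq:bonami}, gives $\|\Lambda E\|^2\le u^{3\theta/2}u^{1-\theta}=u^{1+\theta/2}$.
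\end{proof}

\begin{corollary}\label{cor:exponent}
Every decohered state has a positive exponent.
\end{corollary}

\begin{proof}
Suppose that $\psi$ is decohered and has a common bit $(P,Q)$. Then $\psi$ is a mixture of two states, supported on $\ran P\otimes\ran Q$ and on $\ker P\otimes\ker Q$. A common bit of either state, extended by zero, is a common bit of $\psi$. Hence both states are decohered. By induction on $\dim\cH_A$, $\psi$ is a mixture of finitely many states without a common bit. Now expand $\psi^{\otimes m}$ and apply Theorem~\ref{thm:sse}.
\end{proof}

\section{Parallel repetition rates}
\label{sec:main}

\subsection{A general upper bound}

\begin{theorem}\label{thm:main}
For every XOR game $G$ and every $\eps>0$, there is a $\delta=\delta(G,\eps)>0$ with the following property. If $\psi$ has exponent $\kappa$, then for all $n$
\begin{equation}\label{eq:main}
\omega_\psi(G^n)\le4e^{-\delta\kappa n}\,\omega^*(G)^n+e^{\eps n}\,\omega(G)^n.
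\end{equation}
\end{theorem}

The proof occupies Sections~\ref{ssec:energy}--\ref{ssec:proof}. We first show that a strategy with nearly optimal rate must pass an agreement test: on two question tuples that coincide on a random set of rounds, its answers must often coincide on that set. Expansion implies that this remains true when everything else is made independent. A strategy that passes the resulting test is close, on a part of its domain, to a deterministic rule that treats each round separately. Such rules are governed by the classical value.

We begin with two reductions. The winning probability of fixed measurements is linear in the state, so we may assume that the players share a $\kappa$-expanding state $\Psi$. Next, call a game \emph{connected} if the bipartite support graph of $\pi$ is connected. Every XOR game is a mixture of its connected components, and both $\omega$ and $\omega^*$ are the corresponding averages. Condition on the components $G_1,\ldots,G_n$ that occur in the $n$ rounds, and put
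\[
W^*\deq\prod_i\omega^*(G_i),\qquad W\deq\prod_i\omega(G_i).
\]
The averages of $W^*$ and $W$ are $\omega^*(G)^n$ and $\omega(G)^n$. It therefore suffices to bound the probability of winning all of $G_1,\ldots,G_n$ by
\begin{equation}\label{eq:goal}
4e^{-\delta\kappa n}W^*+e^{\eps n}W.
\end{equation}
Objects belonging to $G_i$ will carry the subscript $i$. Since $G$ has finitely many components, all constants below can be chosen independently of $n$ and of the sequence $G_1,\ldots,G_n$.

A \emph{partial strategy} for Alice is a family $A=(A^x_a)$ of positive operators, indexed by $x\in\prod_i\sX_i$ and $a\in\{\pm1\}^n$, with $\sum_aA^x_a\le I$ for every $x$. Partial strategies for Bob are defined in the same way. The winning probability
\[
V(A,B)\deq\E_{x,y}\sum_{a,b}\prod_i\frac{1+s_i(x_i,y_i)a_ib_i}2\,\tr\Psi(A^x_a\otimes B^y_b)
\]
is additive in each argument.

\subsection{From two players to two copies of one player}
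\label{ssec:energy}

Let $\lambda_i$ be given by Proposition~\ref{prop:dual}, let $\rho_i\deq\beta_i/(1+\beta_i)$, and let
\[
\nu_i(x,x')\deq\sum_y\frac{\pi_i(x,y)\pi_i(x',y)}{\pi_{i,Y}(y)},\qquad x,x'\in\sX_i.
\]
This is the law of the exchangeable pair obtained by passing Alice's question through the channel to Bob's question and then through the backward channel (see, e.g., \cite[Sec.~4]{Raginsky}). Define
\[
k_i(x,a;x',a')\deq(1-\rho_i)\nu_i(x,x')+\rho_i\lambda_i(x)\1\{x=x'\}\,aa'
\]
and
\begin{equation}\label{eq:energy}
\cE(A)\deq\sum_{x,a,x',a'}\ \prod_ik_i(x_i,a_i;x'_i,a'_i)\,\ave{\Lambda A^x_a,\Lambda A^{x'}_{a'}}.
\end{equation}
The next lemma follows the Fourier expansion of \cite{CSUU}, but keeps track of Alice's norms instead of bounding them by one.

\begin{lemma}\label{lm:energy}
For all partial strategies $A$ and $B$, we have $V(A,B)\le W^*\sqrt{\cE(A)}$.
\end{lemma}

\begin{proof}
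Put $\hat A^x_S\deq\sum_a\chi_S(a)A^x_a$ and $\hat B^y_S\deq\sum_b\chi_S(b)B^y_b$. Since $-I\le\hat B^y_S\le I$, Eq.~\eqref{eq:inner} gives $\|\hat B^y_S\|\le1$. Expanding the product in the definition of $V$ and using \eqref{eq:adjoint}, we get
\[
V(A,B)=2^{-n}\sum_{S\subseteq[n]}\E\Big[\prod_{i\in S}s_i(x_i,y_i)\,\ave{U_S(x_S,y_{S^c}),\hat B^y_S}\Big].
\]
Here $U_S(x_S,y_{S^c})$ is the average of $\Lambda\hat A^x_S$ over independent $x_i\sim\pi_i(\cdot|y_i)$, $i\notin S$. Let
\[
q_S\deq\E\|U_S(x_S,y_{S^c})\|^2,\qquad\text{where }x_i\sim\lambda_i\ (i\in S)\text{ and }y_i\sim\pi_{i,Y}\ (i\notin S).
\]
For fixed $y_{S^c}$, apply Proposition~\ref{prop:dual} in the rounds $i\in S$. Operator norms are multiplicative under tensor products, and are unchanged when scalars are replaced by vectors in a Hilbert space. After averaging over $y_{S^c}$, the expectation indexed by $S$ is therefore at most $\sqrt{q_S}\prod_{i\in S}\beta_i$.

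Now $2^{-n}\prod_{i\in S}\beta_i=W^*w_S$, where $w_S\deq\prod_{i\in S}\rho_i\prod_{i\notin S}(1-\rho_i)$ is a probability distribution on subsets of $[n]$. By Jensen's inequality, $V(A,B)\le W^*(\sum_Sw_Sq_S)^{1/2}$. Finally,
\[
q_S=\sum_{x,a,x',a'}\ \prod_{i\in S}\lambda_i(x_i)\1\{x_i=x'_i\}a_ia'_i\ \prod_{i\notin S}\nu_i(x_i,x'_i)\ \ave{\Lambda A^x_a,\Lambda A^{x'}_{a'}},
\]
so that $\sum_Sw_Sq_S=\cE(A)$.
\end{proof}

\subsection{An agreement test}

Define the distributions $\mu_i\deq(1-\rho_i)\pi_{i,X}+\rho_i\lambda_i$ and $\mu\deq\mu_1\otimes\cdots\otimes\mu_n$. Given a partial strategy $A$, let $f(x,a)\deq p(A^x_a)$. For $T\subseteq[n]$, put
\[
f_T(x_T,a_T)\deq\E_{x_{T^c}\sim\mu}\sum_{a_{T^c}}f(x,a).
\]
With $T$ a random set of density $\gamma$, define
\[
C_\gamma(f)\deq\E_T\,\E_{x_T\sim\mu}\sum_{a_T}f_T(x_T,a_T)^2.
\]
This is the probability that two independent runs of Alice, with the same questions on $T$ and independent questions elsewhere, give the same answers on $T$. Fix $\gamma_0\in(0,1/2]$ such that
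\begin{equation}\label{eq:gamma0}
\gamma_0\,\mu_i(x)\le\min\big\{(1-\rho_i)\nu_i(x,x),\ \rho_i\lambda_i(x)\big\}\qquad\text{for all $i$ and all $x\in\sX_i$}.
\end{equation}
This is possible because the right-hand side is strictly positive.

\begin{lemma}\label{lm:agreement}
For every $\gamma\in(0,\gamma_0]$, there is a $\kappa_0=\kappa_0(G,\gamma)\in(0,1]$ such that $\cE(A)\le C_\gamma(f)^{\kappa\kappa_0}$ for every partial strategy $A$.
\end{lemma}

\begin{proof}
Let $M_i(x,x')\deq k_i(x,1;x',1)$. This is a symmetric distribution with marginals $\mu_i$. By \eqref{eq:gamma0}, so is
\[
J_i(x,x')\deq\frac{M_i(x,x')-\gamma\mu_i(x)\1\{x=x'\}}{1-\gamma},
\]
and $J_i$ has the same support as $\nu_i$. We claim that
\begin{equation}\label{eq:domination}
|k_i(x,a;x',a')|\le(1-\gamma)J_i(x,x')+\gamma\mu_i(x)\1\{x=x',\,a=a'\}.
\end{equation}
Equality holds unless $x=x'$ and $a\ne a'$. In that case, the left-hand side is $M_i(x,x)$ minus twice the minimum in \eqref{eq:gamma0}, while the right-hand side is $M_i(x,x)-\gamma\mu_i(x)$. This proves the claim.

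The inner products in \eqref{eq:energy} are nonnegative by \eqref{eq:inner}, so we may substitute \eqref{eq:domination} and expand the product. Writing $A^x_{a_T}\deq\sum_{a_{T^c}}A^x_a$, we obtain
\begin{equation}\label{eq:expanded}
\cE(A)\le\E_T\,\E_{x_T\sim\mu}\sum_{a_T}\E\,\ave{\Lambda A^{(x_T,Z)}_{a_T},\Lambda A^{(x_T,Z')}_{a_T}},\qquad(Z,Z')\sim\bigotimes_{i\notin T}J_i.
\end{equation}

Regard $J_i$ as a diagonal state. A common bit $(P,Q)$ of this state would satisfy $P\ket x\otimes\ket{x'}=\ket x\otimes Q\ket{x'}$ whenever $J_i(x,x')>0$. Then $\ket x$ and $\ket{x'}$ would be eigenvectors of $P$ and $Q$ with the same eigenvalue. The support of $J_i$ contains the diagonal, and it is connected because $G_i$ is, so $P$ would be a scalar. Thus $J_i$ has no common bit. By Theorem~\ref{thm:sse} and Eq.~\eqref{eq:joint}, there is a $\kappa_0\in(0,1]$, independent of $n$ and $T$, such that
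\[
\E[h(Z)h(Z')]\le(\E h(Z))^{1+\kappa_0}\qquad\text{for all $h$ with values in $[0,1]$}.
\]

Fix $T,x_T,a_T$ and take $h(z)=p(A^{(x_T,z)}_{a_T})$, so that $\E h(Z)=f_T(x_T,a_T)$. By Cauchy--Schwarz and \eqref{eq:expanding}, the innermost expectation in \eqref{eq:expanded} is at most
\[
\E\big[(h(Z)h(Z'))^{(1+\kappa)/2}\big]\le\Big(\E\sqrt{h(Z)h(Z')}\Big)^{1-\kappa}\big(\E[h(Z)h(Z')]\big)^\kappa\le f_T(x_T,a_T)^{1+\kappa\kappa_0}.
\]
The first step is H\"older's inequality, and the second uses $\E\sqrt{h(Z)h(Z')}\le\E h(Z)$. Since $\sum_{a_T}f_T\le1$, another use of H\"older gives $\sum_{a_T}f_T^{1+\kappa\kappa_0}\le(\sum_{a_T}f_T^2)^{\kappa\kappa_0}$. We conclude by applying Jensen's inequality to the average over $T$ and $x_T$.
\end{proof}

\subsection{Decoding a product rule}

A \emph{product rule} is a map $g(x)=(g_1(x_1),\ldots,g_n(x_n))$ with $g_i:\sX_i\to\{\pm1\}$. Given $\eta\in(0,1)$, let
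\[
\cN(g)\deq\{(x,a):d_H(a,g(x))\le\eta n\},
\]
and let $\sP(x,a)\deq\mu(x)f(x,a)$. The measure $\sP$ has total mass at most one, and its marginal on $x$ is at most $\mu$.

\begin{lemma}\label{lm:decoding}
For every $\eta\in(0,1)$, there are $\gamma\in(0,\gamma_0]$ and $\delta_1>0$, depending only on $G$ and $\eta$, with the following property. If $\sP(\cN(g))\le e^{-\eta n}$ for every product rule $g$, then $C_\gamma(f)\le3e^{-\delta_1n}$.
\end{lemma}

\begin{remark}
This is a direct product test in the sense of \cite{DG,IKW}, with exponentially small acceptance probability. A short proof is available here because the question alphabets have bounded size.\hfill$\diamond$
\end{remark}

\begin{proof}
Let $\mu_*>0$ be a lower bound on all the masses $\mu_i(x)$. Choose an integer $t\ge1$ with $(1-\mu_*)^t\le\eta/4$, and put $\zeta=\eta/(2t)$. For $z=(x,a)$ and $z'=(x',a')$, let
\[
D(z,z')\deq\big|\{i:x_i=x'_i,\ a_i\ne a'_i\}\big|,\qquad q\deq\sP^{\otimes2}(D\le\zeta n).
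\]

We first bound $q$. Consider $t+1$ points $z=(x,a)$ and $z^j=(x^j,a^j)$, $1\le j\le t$. By Jensen's inequality, and since $\sP$ has mass at most one,
\begin{equation}\label{eq:star}
\sP^{\otimes(t+1)}\big(D(z,z^j)\le\zeta n\text{ for all }j\big)\ge q^t.
\end{equation}
The points $z^1,\ldots,z^t$ determine a product rule $g$: set $g_i(u)=a^j_i$ for the first $j$ with $x^j_i=u$, and $g_i(u)=1$ if there is no such $j$. If $N$ is the number of rounds $i$ with $x_i\notin\{x^1_i,\ldots,x^t_i\}$, then
\[
d_H(a,g(x))\le N+\sum_{j=1}^tD(z,z^j).
\]
The event in \eqref{eq:star} therefore implies that $N>\eta n/2$ or $z\in\cN(g)$. Under $\mu^{\otimes(t+1)}$, $N$ is a sum of $n$ independent indicators, each with mean at most $\eta/4$. By Hoeffding's inequality, the first alternative has measure at most $e^{-\eta^2n/8}$. The rule $g$ does not depend on $z$, so the second alternative has measure at most $e^{-\eta n}$. Hence $q^t\le2e^{-\eta^2n/8}$, and
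\begin{equation}\label{eq:q}
q\le2e^{-\eta^2n/(8t)}.
\end{equation}

Next, averaging over $T$ in the definition of $C_\gamma(f)$ gives
\[
C_\gamma(f)=\int\prod_i\Big(1-\gamma+\gamma\frac{\1\{x_i=x'_i,\,a_i=a'_i\}}{\mu_i(x_i)}\Big)\,d\sP^{\otimes2}\le\int(1-\gamma)^DL\,d\sP^{\otimes2},
\]
where $L(x,x')\deq\prod_i\big(1-\gamma+\gamma\1\{x_i=x'_i\}/\mu_i(x_i)\big)$. Under $\mu\otimes\mu$, we have $\E L=1$ and
\[
\E L^2=\prod_i\big(1+\gamma^2(|\sX_i|-1)\big)\le e^{\gamma^2n/\mu_*}.
\]
Split the integral according to whether $D>\zeta n$, and use Cauchy--Schwarz on the part where $D\le\zeta n$. This gives
\[
C_\gamma(f)\le e^{-\gamma\zeta n}+\sqrt q\,e^{\gamma^2n/(2\mu_*)}.
\]
Choose $\gamma\in(0,\gamma_0]$ with $\gamma^2\le\mu_*\eta^2/(16t)$. By \eqref{eq:q}, the second term is then at most $\sqrt2\,e^{-\eta^2n/(32t)}$. The lemma follows with $\delta_1=\min\{\gamma\zeta,\eta^2/(32t)\}$.
\end{proof}

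\subsection{Proof of Theorem~\ref{thm:main}}
\label{ssec:proof}

Choose $\eta\in(0,1)$ with $3\eta+2\eta\log(1/\eta)\le\eps$, and let $(A,B)$ be a strategy. We decompose $A$ greedily. As long as the current partial strategy satisfies $\sP(\cN(g))>e^{-\eta n}$ for some product rule $g$, we move its operators $A^x_a$ with $(x,a)\in\cN(g)$ into a new piece and replace them by zero. Each step removes mass greater than $e^{-\eta n}$, so we end with
\[
A=A^{(0)}+\sum_{j=1}^{N_A}A^{(j)},\qquad N_A\le e^{\eta n}.
\]
For $j\ge1$, the piece $A^{(j)}$ is supported on $\cN(g^j)$ for a product rule $g^j$. The remainder $A^{(0)}$ satisfies the hypothesis of Lemma~\ref{lm:decoding}. By Lemmas~\ref{lm:energy}--\ref{lm:decoding},
\begin{equation}\label{eq:remainder}
V(A^{(0)},B')\le\sqrt3\,e^{-\delta\kappa n}W^*\qquad\text{for every partial strategy }B',
\end{equation}
where $\delta=\delta_1\kappa_0/2$. Interchanging the players, we decompose $B$ in the same way, with at most $e^{\eta n}$ product rules $h^l$. After decreasing $\delta$ if necessary, the analogue of \eqref{eq:remainder} holds for $B^{(0)}$. Therefore
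\begin{align*}
V(A,B)&=V(A^{(0)},B)+V(A-A^{(0)},B^{(0)})+\sum_{j,l\ge1}V(A^{(j)},B^{(l)})\\
&\le4e^{-\delta\kappa n}W^*+\sum_{j,l\ge1}V(A^{(j)},B^{(l)}).
\end{align*}

Fix $j,l\ge1$, and let $\ell(x,y)$ be the number of rounds lost by the answers $g^j(x),h^l(y)$. The pieces $A^{(j)},B^{(l)}$ can win on $(x,y)$ only if $\ell(x,y)\le2\eta n$. Product rules win the rounds independently, with probabilities at most $\omega(G_i)$. By Markov's inequality,
\[
V(A^{(j)},B^{(l)})\le\eta^{-2\eta n}\,\E\big[\eta^{\ell}\big]\le\eta^{-2\eta n}\prod_i\big(\omega(G_i)+\eta(1-\omega(G_i))\big)\le\eta^{-2\eta n}e^{\eta n}W,
\]
where the last step uses $\omega(G_i)\ge1/2$. There are at most $e^{2\eta n}$ pairs $(j,l)$, so their total contribution is at most $e^{\eps n}W$. This gives \eqref{eq:goal} and proves the theorem.\qed

\subsection{States that attain the quantum rate}

We now show that the hypothesis of Corollary~\ref{cor:exponent} cannot be weakened.

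\begin{theorem}\label{thm:converse}
If $\psi$ is not decohered, then there is a $c_\psi>0$ such that $\omega_\psi(G^n)\ge c_\psi\,\omega^*(G)^n$ for every XOR game $G$ and every $n$.
\end{theorem}

\begin{proof}
Let $(P_0,Q_0)$ be a common bit such that $P_0\otimes I$ does not commute with $\psi$, and put $P_1=I-P_0$ and $Q_1=I-Q_0$. Then $\psi$ is supported on the sum of the two subspaces $\ran P_k\otimes\ran Q_k$, and its off-diagonal block is nonzero. Hence there are unit vectors $u_k\in\ran P_k$ and $v_k\in\ran Q_k$ with $z\deq\bra{u_0v_0}\psi\ket{u_1v_1}\ne0$.

Let Alice apply the channel whose Kraus operators are $\ket0\bra{u_0}+\ket1\bra{u_1}$ and the operators $\ket k\bra e$, where $e$ runs over an orthonormal basis of $\ran P_k\cap u_k^\perp$ for $k=0,1$. Let Bob apply the analogous channel. The result is
\[
p_0\ket{00}\bra{00}+p_1\ket{11}\bra{11}+z\ket{00}\bra{11}+\bar z\ket{11}\bra{00}
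\]
with $p_0,p_1>0$. To remove the bias, we use von Neumann's trick. The players take two such pairs, and each measures the parity of his or her two qubits. Their outcomes agree. If the parity is odd, they are left with the state $\Delta_r$ of Eq.~\eqref{eq:dephased}, where $r=|z|^2/(p_0p_1)>0$. By repeating this, they obtain any desired number of copies of $\Delta_r$, without communication and with probability arbitrarily close to one.

Take $N=2^k-1$ copies:
\[
\Delta_r^{\otimes N}=2^{-N}\sum_{w,w'\in\{0,1\}^N}r^{d_H(w,w')}\ket{w,w}\bra{w',w'}.
\]
Every $w$ can be written uniquely as $c+e_j$, where $c$ belongs to the Hamming code of length $N$, $e_0=0$, and $e_1,\ldots,e_N$ are the standard basis vectors. Each player measures $c$, and also whether $j=0$. Their outcomes again agree. With probability $N/(N+1)$ they find $j\ne0$. Since $d_H(c+e_j,c+e_{j'})=2$ for distinct $j,j'\ge1$, the state of the two indices is then
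\[
r^2\Phi_N+\frac{1-r^2}N\sum_{j=1}^N\ket{j,j}\bra{j,j}\ \ge\ r^2\Phi_N.
\]
Measuring $\lceil j/d\rceil$ converts $\Phi_N$ into $\Phi_d$ with probability at least $1-d/N$. Playing Tsirelson's strategy in every round attains $\omega^*(G)^n$ on some $\Phi_d$. Letting $k\to\infty$ proves the theorem with $c_\psi=r^2$.
\end{proof}

Together, these results give the promised characterization.

\begin{theorem}\label{thm:dichotomy}
Let $G$ be an XOR game with a quantum advantage, and let $\psi$ be any state. Then
\[
R_\psi(G)<\omega^*(G)\qquad\text{if and only if}\qquad\text{$\psi$ is decohered}.
\]
Moreover, there is a $c_G>0$, depending only on $G$, such that every state with exponent $\kappa$ satisfies
\begin{equation}\label{eq:rate}
\omega_\psi(G^n)\le5\big(e^{-c_G\kappa}\,\omega^*(G)\big)^n\qquad\text{for all }n.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $e^{2\eps}=\omega^*(G)/\omega(G)$. Since $\kappa\le1$, we get \eqref{eq:rate} with $c_G=\min\{\delta,\eps\}$. If $\psi$ is decohered, then \eqref{eq:rate} applies by Corollary~\ref{cor:exponent}. If it is not, then $R_\psi(G)=\omega^*(G)$ by Theorem~\ref{thm:converse}.
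\end{proof}

\begin{example}
For CHSH with depolarized pairs, playing the usual strategy in each round gives a lower bound on the rate. Combining it with \eqref{eq:rate} and Example~\ref{ex:dep}, we get
\[
\cos^2(\pi/8)-\frac{1-v}{2\sqrt2}\le R_{\Omega_v}(\CHSH)\le e^{-c(1-v)}\cos^2(\pi/8)
\]
for an absolute constant $c>0$. The loss is thus of order exactly $1-v$, and the linear dependence on $\kappa$ in \eqref{eq:rate} cannot be improved. By contrast, $R_{\Delta_r}(\CHSH)=\cos^2(\pi/8)$ for every $r>0$.\hfill$\diamond$
\end{example}

\section{Some applications}
\label{sec:applications}

\subsection{An explicit bound for the CHSH game}

The constant $c_G$ produced by the above proof is small. When a good bound on the classical value of the repeated game is available, it can replace the decoding step. For CHSH, we use the theorem of Ambainis \cite{Ambainis} that
\begin{equation}\label{eq:ambainis}
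\omega(\CHSH^n)\le\Big(\frac{1+\sqrt5}4\Big)^n\qquad\text{for all }n\ge1.
\end{equation}
It is not used anywhere else in the paper. Sorting the answers by their marginal probabilities, and comparing the likely ones with a classical strategy, is an idea of Kundu and Lalonde \cite{KL}. The difference here is that the unlikely answers are controlled by Lemma~\ref{lm:energy}, which loses nothing in the noiseless case.

\begin{proposition}\label{prop:explicit}
If $\psi$ has exponent $\kappa$, then $\omega_\psi(\CHSH^n)\le3\big(e^{-\kappa/140}\cos^2(\pi/8)\big)^n$.
\end{proposition}

\begin{proof}
We may again assume that the shared state is $\kappa$-expanding. Let $H=1.05$. Call Alice's answer $a$ to $x$ \emph{heavy} if $p(A^x_a)>H^{-n}$ and \emph{light} otherwise, and do the same for Bob. For a pair of heavy answers, Eq.~\eqref{eq:joint} gives
\[
\tr\Psi(A^x_a\otimes B^y_b)\le H^{(1-\kappa/2)n}\,p(A^x_a)\,p(B^y_b).
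\]
The product of the marginals is a classical strategy. By \eqref{eq:ambainis}, the heavy pairs therefore contribute at most $(0.85\,H^{-\kappa/2})^n$, which is below $(e^{-\kappa/140}\cos^2(\pi/8))^n$.

Now let $A$ be the light part of Alice's strategy. Here $\beta=1/\sqrt2$, so $\vartheta\deq1-2\rho=3-2\sqrt2$. By convexity, the quantity $q_S$ in the proof of Lemma~\ref{lm:energy} is at most $\E_x\|\Lambda\hat A^x_S\|^2$ with $x$ uniform, since for CHSH we may take $\lambda$ uniform. Hence
\[
\cE(A)\le\E_x\sum_{a,a'}\vartheta^{d_H(a,a')}\ave{\Lambda A^x_a,\Lambda A^x_{a'}}=\E_x\E_T\sum_{a_T}\|\Lambda A^x_{a_T}\|^2,
\]
where $T$ has density $1-\vartheta$. Using \eqref{eq:expanding}, and then H\"older and Jensen as in Lemma~\ref{lm:agreement}, we get
\[
\cE(A)\le\Big(\E_x\E_T\sum_{a_T}p(A^x_{a_T})^2\Big)^\kappa=\Big(\E_x\sum_{a,a'}f(x,a)f(x,a')\vartheta^{d_H(a,a')}\Big)^\kappa.
\]
Since $f\le H^{-n}$ and $\sum_{a'}f(x,a')\le1$,
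\[
\sum_{a'}f(x,a')\vartheta^{d_H(a,a')}\le\Big(\sum_{a'}f(x,a')\vartheta^{3d_H(a,a')}\Big)^{1/3}\le\Big(\frac{1+\vartheta^3}H\Big)^{n/3}.
\]
We have $\frac16\log\frac H{1+\vartheta^3}=0.00729\ldots>\frac1{140}$, so $\sqrt{\cE(A)}\le e^{-\kappa n/140}$. The same holds for Bob's light answers. Applying Lemma~\ref{lm:energy} to both and adding the three contributions proves the claim.
\end{proof}

For depolarized pairs at $v=0.36$, the endpoint of the range treated in \cite{KL}, this gives a rate below $0.849$, compared with $0.8534679$ there. The bound stays below $\cos^2(\pi/8)=0.85355\ldots$ for every $v<1$.

\subsection{Communication with noisy entanglement}

Kundu and Lalonde \cite{KL} used their bound to separate noisy from noiseless entanglement in communication complexity, under the same restriction on the maximal correlation. With Theorem~\ref{thm:dichotomy}, their reduction applies to every decohered state.

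\begin{corollary}\label{cor:comm}
For every decohered $\psi$, there is a $\theta<\cos^2(\pi/8)$ with the following property. Consider the task of winning at least $\theta n$ out of $n$ CHSH games. With $n$ perfect EPR pairs and no communication, it can be solved with error $e^{-\Omega(n)}$. With unlimited copies of $\psi$ and shared randomness, solving it with error at most $1/3$ requires $\Omega(n)$ bits of two-way classical communication.
\end{corollary}

\begin{proof}
By \eqref{eq:rate}, there is an $\alpha<\cos^2(\pi/8)$ with $\omega_\psi(\CHSH^k)\le5\alpha^k$ for all $k$. Fix $\theta$ strictly between $\alpha$ and $\cos^2(\pi/8)$. The first claim follows from Hoeffding's inequality.

Let $N$ be the number of rounds won by a strategy that uses $\psi$ and no communication. All rounds of a fixed set $S$ are won with probability at most $5\alpha^{|S|}$, because the other questions can be drawn from shared randomness. As in \cite{PS}, it follows that $\E(1+u)^N\le5(1+u\alpha)^n$ for all $u>0$. Taking $u$ small, we get $\PP(N\ge\theta n)\le5e^{-cn}$ for some $c>0$.

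Now suppose that a protocol exchanging $\ell$ bits succeeds with probability at least $2/3$. The players can guess its transcript from shared randomness, and each can run his or her part of the protocol against the guess. With probability at least $\frac23\,2^{-\ell}$, both runs are consistent with the guess and the task is solved. Hence $2^\ell\ge\frac2{15}e^{cn}$.
\end{proof}

\subsection{Games with a perfect quantum strategy}

Expansion also applies to games that are not XOR games. Call a finite two-player game an \emph{agreement game} if its winning condition has the form $\sigma_{xy}(a)=\tau_{xy}(b)$. Projection games and the magic square game are examples.

\begin{proposition}\label{prop:agreement}
If $\psi$ has exponent $\kappa$, then $\omega_\psi(H)\le\omega(H)^{\kappa/2}$ for every agreement game $H$. Consequently, if $\psi$ is decohered and $\omega(H)<1$, then $\omega_\psi(H^n)$ decays exponentially, even when $\omega^*(H)=1$.
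\end{proposition}

\begin{proof}
Assume that the shared state is $\kappa$-expanding, and fix $(x,y)$. Let $(p_c)$ and $(q_c)$ be the laws of $\sigma_{xy}(a)$ and $\tau_{xy}(b)$. By \eqref{eq:joint} and H\"older's inequality, the players win with probability at most
\[
\sum_c(p_cq_c)^{1/2+\kappa/4}\le\Big(\sum_c\sqrt{p_cq_c}\Big)^{1-\kappa/2}\Big(\sum_cp_cq_c\Big)^{\kappa/2}\le\Big(\sum_cp_cq_c\Big)^{\kappa/2}.
\]
The last sum is the winning probability on $(x,y)$ of the classical strategy in which each player samples privately from his or her own marginal. Jensen's inequality gives the first claim. The second follows by applying it to $H^n$, and using Corollary~\ref{cor:exponent} together with Raz's theorem \cite{Raz} that $\omega(H^n)$ decays exponentially whenever $\omega(H)<1$.
\end{proof}

\section{Summary of contributions and concluding remarks}
\label{sec:summary}

We have studied the rate $R_\psi(G)$ at which an XOR game can be won under parallel repetition with unlimited copies of a state $\psi$. The main results are as follows.
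\begin{itemize}
\item For every XOR game with a quantum advantage, $R_\psi(G)<\omega^*(G)$ if and only if $\psi$ is decohered (Theorem~\ref{thm:dichotomy}). This settles the question of Kundu and Lalonde \cite{KL} on whether every level of noise lowers the CHSH rate. Taking $\psi$ to be a product state gives an independent proof of the asymptotic quantum-classical gap of \cite{Ambainis}.
\item The loss in the rate is at least linear in a small-set expansion exponent. This exponent is positive for every decohered state (Corollary~\ref{cor:exponent}), including the reset noise that was not covered by the parallel repetition theorems of \cite{KL}.
\item For depolarized pairs, the loss for CHSH is $\Theta(1-v)$, and Proposition~\ref{prop:explicit} gives an explicit bound. The communication separation of \cite{KL} extends to every decohered state (Corollary~\ref{cor:comm}).
\end{itemize}
We have not determined the exact value of $R_\psi(\CHSH)$ for noisy entangled states, and our upper bounds do not reduce to the classical rate at the separability threshold. It is also open whether the lower bound $(1+v/\sqrt2)/2$ is the true rate for $v$ close to one, and whether the exponential decay in Proposition~\ref{prop:agreement} holds for all games when $\psi$ has full rank.

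\appendix

\section{A spectral gap lemma}

The following lemma is a finite-dimensional instance of the structure theory of conditional expectations \cite{Takesaki,AC}. We give a direct proof.

\begin{lemma}\label{lm:gap}
For any state $\psi$, the eigenvalues of $\Lambda^*\Lambda$ lie in $[0,1]$. If $\psi$ has no common bit, then the only fixed points of $\Lambda^*\Lambda$ are the multiples of $I$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Lambda^*\Lambda$ and $\sigma=\psi_A$. By \eqref{eq:adjoint}, $\Gamma$ is self-adjoint and positive semidefinite. As a positive unital map, it does not increase the operator norm of a Hermitian operator. This proves the first claim.

Extend $\Gamma$ complex-linearly to all operators. Self-adjointness then reads
\begin{equation}\label{eq:symmetric}
\tr\big(\sigma^{1/2}\Gamma(X)\sigma^{1/2}Z\big)=\tr\big(\sigma^{1/2}X\sigma^{1/2}\Gamma(Z)\big)\qquad\text{for all }X,Z.
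\end{equation}
In particular, $\tr(\sigma\Gamma(Z))=\tr(\sigma Z)$. Decomposing $\psi$ into pure states shows that $\Lambda$ and $\Lambda^*$ both have the form $X\mapsto\sum_jL_jX^{\mathsf T}L_j^\dagger$. The two transposes cancel in the composition, so $\Gamma(X)=\sum_jK_j^\dagger XK_j$ with $\sum_jK_j^\dagger K_j=I$.

Let $\mathcal A$ be the space of fixed points of $\Gamma$, which is closed under adjoints. For $X\in\mathcal A$,
\[
\sum_j[X,K_j]^\dagger[X,K_j]=\Gamma(X^\dagger X)-X^\dagger X .
\]
The right-hand side has zero expectation in the invertible state $\sigma$, so $X$ commutes with every $K_j$. The converse is clear. Thus $\mathcal A$ is a $*$-algebra, and $\Gamma(ZX)=\Gamma(Z)X$ for all $X\in\mathcal A$ and all $Z$.

For $X\in\mathcal A$, put $X'=\sigma^{-1/2}X\sigma^{1/2}$, so that $\sigma^{1/2}X'\sigma^{1/2}=X\sigma$. By \eqref{eq:symmetric}, for every $Z$,
\[
\tr\big(\sigma^{1/2}\Gamma(X')\sigma^{1/2}Z\big)=\tr\big(\sigma\Gamma(Z)X\big)=\tr\big(\sigma\Gamma(ZX)\big)=\tr(\sigma ZX)=\tr\big(\sigma^{1/2}X'\sigma^{1/2}Z\big).
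\]
Hence $X'\in\mathcal A$. The map $X\mapsto X'$ is diagonalizable with positive eigenvalues, so $\mathcal A$ is spanned by its eigenvectors.

Suppose that $\dim\mathcal A>1$, and take a nonscalar $X\in\mathcal A$ with $X'=cX$. If $c=1$, then $X$ commutes with $\sigma$, and so do $X+X^\dagger$ and $i(X-X^\dagger)$, one of which is nonscalar. If $c\ne1$, then $X$ is singular, because it is similar to $cX$. In this case $X^\dagger X$ is nonscalar, and the relation $X\sigma^{1/2}=c\,\sigma^{1/2}X$ and its adjoint show that $X^\dagger X$ commutes with $\sigma$. In both cases, taking a spectral projection gives a projection $P\in\mathcal A\setminus\{0,I\}$ that commutes with $\sigma$.

Let $Q=\Lambda P$. This is an effect with $\Lambda^*Q=P$. By \eqref{eq:adjoint}, the positive operators $P\otimes(I-Q)$ and $(I-P)\otimes Q$ both have expectation $\ave{P,I-P}=0$ in the state $\psi$. They therefore annihilate $\psi$, and subtracting gives $(P\otimes I)\psi=(I\otimes Q)\psi$. It follows that $(I\otimes(Q^2-Q))\psi=0$. Since $\psi_B$ is invertible, $Q$ is a projection, and $(P,Q)$ is a common bit.
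\end{proof}

\end{document}
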